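\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,algorithm,algorithmic,hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\Thr}{\textsc{Threshold}}
\newcommand{\Bun}{\textsc{Bundle}}
\newcommand{\Spa}{\textsc{Sparsify}}
\newcommand{\Acc}{\textsc{Accept}}
\newcommand{\Gre}{\textsc{Parallel Greedy}}
\newcommand{\Loc}{\textsc{Parallel Local Search}}

\title{An Optimal Approximation for Submodular Maximization under a Matroid Constraint with Low Adaptivity and No Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether submodular maximization can be parallelized without random bits. For a monotone submodular function under a matroid constraint, a $1-1/e-\eps$ approximation can be obtained in polylogarithmically many adaptive rounds by randomized algorithms, and deterministically by sequential algorithms. We know of no earlier deterministic algorithm that combines a constant approximation, polynomially many queries and sublinear adaptivity, even for a cardinality constraint.

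We give a deterministic $1-1/e-\eps$ approximation for every matroid that, for constant $\eps$, uses $2^{O((\log\log n)^3)}$ adaptive rounds and $n^{1+o(1)}$ queries in total. Both bounds count rank queries to the matroid as well as function evaluations, and the output is an independent set that needs no rounding.

The algorithm does not simulate random sampling. It repeatedly replaces the ground set by a small summary, solves the problem on the summary, and shows that the summary can be misleading only a few times. The proof rests on an inequality for the mutual information of a submodular function.
\end{abstract}

\section{Introduction}

The \emph{adaptivity} of an algorithm is the number of rounds in which it queries its objective, when polynomially many queries can be made in a round. Balkanski and Singer~\cite{BS18} introduced this measure for submodular maximization. For a monotone function under a cardinality constraint, they showed that $O(\log n)$ rounds give a constant approximation and that nearly as many rounds are necessary. The optimal ratio $1-1/e-\eps$ was soon obtained in $O(\log n)$ rounds~\cite{BRS19a,EN19,FMZ19}. The greedy algorithm, in comparison, can take $\Omega(n)$ rounds.

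Greedy is deterministic, while all of these parallel algorithms are randomized. They rely on the fact that a random set of valuable elements is either valuable as a whole, or else lowers the marginal contributions of many other elements. A set chosen by a fixed rule need not do either, since its elements may overlap with one another and with nothing else.

\subsection{Deterministic submodular maximization under a matroid constraint}

Under a matroid constraint, continuous greedy followed by rounding gives a $1-1/e$ approximation~\cite{CCPV11}, and polynomially many queries cannot do better~\cite{NW78}. Balkanski, Rubinstein and Singer~\cite{BRS19b} obtained $1-1/e-\eps$ in $O(\log n\log k)$ adaptive rounds, where $k$ is the rank. Polylogarithmic bounds were also obtained by Chekuri and Quanrud~\cite{CQ19} and by Ene, Nguyen and Vladu~\cite{ENV19}. Given a value oracle, these algorithms use randomness to evaluate the multilinear extension and to round.

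Removing randomness proved difficult even for sequential algorithms. The ratio $1/2$ of greedy was first improved by Buchbinder, Feldman and Garg~\cite{BFG19}, and Buchbinder and Feldman~\cite{BF24} reached $1-1/e-\eps$ with a local search that exchanges one element at a time. This leaves the following question.

\begin{center}
\emph{Can a deterministic algorithm with polynomially many queries\\ have both low adaptivity and the optimal approximation guarantee?}
\end{center}

\subsection{Main result}

\begin{theorem*}
For every constant $\eps>0$ there is a deterministic algorithm that finds a $1-1/e-\eps$ approximation for maximizing a monotone submodular function under a matroid constraint. It makes $n^{1+o(1)}$ value and rank queries in $2^{O((\log\log n)^3)}$ rounds.
\end{theorem*}

Theorem~\ref{thm:main} gives the dependence on $\eps$. The number of rounds is quasi-polynomial in $\log n$, and so is smaller than $2^{(\log n)^c}$ for every $c>0$. It falls short of the polylogarithmic bounds of the randomized algorithms, and we leave this gap open. To our knowledge, no sublinear bound was known for deterministic algorithms with polynomially many queries, for any constant ratio and even for uniform matroids. We also obtain, deterministically:
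\begin{itemize}
\item a replacement for the threshold sampling step of parallel greedy algorithms (Theorem~\ref{thm:threshold});
\item a $\frac{1}{p+1}-\eps$ approximation under the intersection of $p$ matroids, for constant $p$, with the same bounds on rounds and queries (Theorem~\ref{thm:intersection});
\item a $1-1/e-\eps$ approximation with $n^{1/2+o(1)}$ steps of independence queries (Theorem~\ref{thm:independence}).
\end{itemize}

\subsection{Technical overview}

The core task is the \emph{threshold problem} of Section~\ref{sec:threshold}. Given $s$ and $\tau$, we must find either $s$ elements of total value about $\tau s$, or a \emph{blocker}, which is a set of $O(s)$ elements to which every marginal contribution is at most $\tau$. We split the ground set into parts, recursively compute a summary of each part, and recursively solve the problem on the summaries. A valuable set found in this way is progress. A blocker for the summaries, however, need not block any other element. In that case we condition on the blocker and compute new summaries. The difficulty is to bound the number of repetitions.

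When $n/s$ is small, the summary of a part is one valuable subset, which we treat as a single element. If a blocker lowers the value of this subset, it lowers the value of the whole part by at least as much. This can happen only about $n/s$ times.

When $n/s$ is large, the value of a part is too large to serve as a potential. We keep instead a small \emph{reference set} $U$ in each part, and a fixed binary tree of subsets $C$ of the part. We choose the summary $W$ so that, summed over the tree, the sets $W\cap C$ are nearly additive given $U\cap C$. Lemma~\ref{lem:tree} shows that \emph{every} small set that lowers the marginal contributions of the elements of $W$ also lowers the values of the sets $U\cap C$. The summary changes in each repetition, but $U$ only grows and stays small, so these values form a potential. The two reductions together give a recursion of depth $O(\log\log n)$.

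Section~\ref{sec:greedy} uses the threshold problem to simulate greedy under matroid constraints. Section~\ref{sec:local} reaches $1-1/e-\eps$ by local search on the potential function of~\cite{BF24}, with one run of greedy as a single move. Section~\ref{sec:oracles} discusses matroid oracles.

\subsection{Previous techniques for derandomization and summarization}

For explicit coverage functions, Berger, Rompel and Shor~\cite{BRS94} derandomized parallel greedy using pairwise independence. For general submodular functions, Chekuri, Ueltzen and Vondr\'ak~\cite{CUV26} showed that bounded independence is not a substitute for independent sampling. Adamczyk, Ueltzen and Vondr\'ak~\cite{AUV26} constructed a distribution of polynomial support that approximates the expected value of a uniformly random set, and a deterministic non-adaptive $1/4-\eps$ approximation for unconstrained maximization. These results concern sampling with probability $1/2$, whereas parallel greedy needs sampling rates as low as $n^{-\Omega(1)}$.

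Our summaries resemble composable core-sets. Small core-sets computed once give a constant approximation for a random partition~\cite{MZ15}, but not for an arbitrary one~\cite{IMMM14}. Ours use an arbitrary partition and are recomputed. Conditioning on a small set to make the remaining elements nearly independent is the idea behind correlation rounding~\cite{RT12}.

Section~\ref{sec:greedy} follows the decreasing threshold approach of~\cite{BV14,BRS19b,CQ19}. In Section~\ref{sec:local}, the potential function and the calculation in Lemma~\ref{lem:potential} are due to Buchbinder and Feldman~\cite{BF24}, building on Filmus and Ward~\cite{FW14}. Terao~\cite{Ter26} uses the same potential for a randomized algorithm with nearly linear query complexity. Pricing removed elements by prefix marginals comes from streaming local search~\cite{CGQ15}.

\subsection{Preliminaries}

\paragraph{Submodularity.} The objective is $f:2^N\to\mathbb{R}_+$, where $|N|=n\ge4$. All set functions are monotone, submodular and zero on the empty set. The last assumption is harmless, since we can subtract $f(\emptyset)$. We write $h(A\mid B)=h(A\cup B)-h(B)$ and omit the braces of singletons. The quantity $h(A\mid B)$ is subadditive in $A$ and nonincreasing in $B$.

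The \emph{prefix marginals} of an ordered set $A=\{a_1,a_2,\dots\}$ are $w(a_i)=h(a_i\mid\{a_1,\dots,a_{i-1}\})$. They are computed in one round. Writing $w(B)=\sum_{a\in B}w(a)$, submodularity gives
\begin{equation}\label{eq:prefix}
w(A)=h(A)\qquad\text{and}\qquad w(B)\le h(B)\ \text{ for all }B\subseteq A.
\end{equation}

\paragraph{Mutual information.} For sets $A,B,C$, not necessarily disjoint, let
\[
I(A;B\mid C)=h(A\mid C)-h(A\mid B\cup C)=h(B\mid C)-h(B\mid A\cup C),
\]
and let $I(A;B)=I(A;B\mid\emptyset)$. This quantity is nonnegative, nondecreasing in $A$, and at most $h(B)$. Expanding the definition gives the chain rule $I(A\cup C;B)=I(C;B)+I(A;B\mid C)$.

\paragraph{Adaptivity.} The queries of a round may depend only on the answers from earlier rounds. Until Section~\ref{sec:oracles}, rounds and query counts include both value and rank queries. We write $\rho(n,\eps)$ for a bound of the form
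\[
\rho(n,\eps)=2^{O\left((\log\log n)^3+\log\log n\cdot\log(1/\eps)\right)},
\]
where the constant may change between occurrences. Such a bound absorbs factors polynomial in $\log n$ and $1/\eps$.

\paragraph{Matroids.} A matroid $\M$ is accessed through its rank function $r$. A set $R$ \emph{spans} $a$ if $r(a\mid R)=0$. The contraction $\M/R$ is the matroid on the elements outside $R$ with rank function $r(\cdot\mid R)$. We let $O$ be an optimal independent set and $\OPT=f(O)$.

\section{The Threshold Algorithm}\label{sec:threshold}

This section gives the deterministic procedure that takes the place of random sampling.

\begin{definition}
An instance $(X,h,s,\tau,\eps)$ of the \textbf{threshold problem} consists of a function $h$ on $X$ with $h(a)\le1$ for all $a\in X$, and reals $s>0$, $\tau\ge0$ and $\eps\in(0,1]$. A solution is one of the following, labeled with its type:
\begin{itemize}
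\item a \textbf{dense set} $T\subseteq X$, with $|T|=\lceil s\rceil$ and $h(T)\ge(\tau-\eps)|T|$;
\item a \textbf{blocker} $U\subseteq X$, with $|U|\le 2s$ and $h(a\mid U)\le\tau$ for all $a\in X$.
\end{itemize}
The \textbf{ratio} of the instance is $\ell=|X|/s$, and its \textbf{precision} is $\eps$.
\end{definition}

\begin{theorem}\label{thm:threshold}
The threshold problem on at most $n$ elements with precision $\eps_0$ can be solved deterministically with $\rho(n,\eps_0)$ rounds and $n\cdot\rho(n,\eps_0)$ queries.
\end{theorem}

\subsection{The algorithm}

The following parameters are fixed throughout the recursion:
\[
L=\lceil\log_2n\rceil+1,\qquad D=\lceil8\log_2L\rceil,\qquad \eps_*=\frac{\eps_0}{(16L)^D},\qquad \Lambda=\Big(\frac{32L}{\eps_*}\Big)^{24}.
\]

\begin{algorithm}[H]
\caption{\Thr$(X,h,s,\tau,\eps)$}
\begin{algorithmic}
\STATE \textbf{if} $|X|\le2s$ \textbf{then return} the blocker $X$
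\STATE \textbf{if} $\tau\le\eps$ \textbf{then return} any $\lceil s\rceil$ elements as a dense set
\IF{$s\le\Lambda$}
\STATE starting from $T=\emptyset$, add an element $a$ with $h(a\mid T)>\tau$ while one exists and $|T|<s$
\STATE \textbf{return} $T$, as a dense set if $|T|\ge s$ and as a blocker otherwise
\ENDIF
\STATE \textbf{if} $\ell\le\Lambda$ \textbf{then} run \Bun\ \textbf{else} run \Spa
\end{algorithmic}
\end{algorithm}

The three base cases return valid solutions. In the two recursive cases we have $s>\Lambda$, $\ell>2$ and $\tau>\eps$.

Both recursive procedures maintain sets $T\subseteq S$, initially empty. They call $\Acc(Y)$ only for a set $Y$ that is disjoint from $S$ and satisfies
\begin{equation}\label{eq:accept}
h(Y\mid S)\ge(\tau-\eps)|Y|.
\end{equation}
This operation adds $Y$ to both $T$ and $S$. If now $|T|\ge s$, it ends the procedure and returns the $\lceil s\rceil$ elements of $T$ with the largest prefix marginals. Since $h(Y\mid T)\ge h(Y\mid S)$, we always have $h(T)\ge(\tau-\eps)|T|$. By~\eqref{eq:prefix}, the returned set is dense.

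A \emph{batch} is a collection of recursive calls that run in parallel on disjoint ground sets. We call an iteration of the main loop of either procedure \emph{blocking} if it adds a set $Y$ to $S$ without calling \Acc.

\subsection{Instances with small ratio}

\begin{algorithm}[H]
\caption{\Bun}
\begin{algorithmic}
\STATE $m\leftarrow\lceil\sqrt s\rceil$, \ $b\leftarrow s/(4m)$, \ $\beta\leftarrow\lceil b\rceil$, \ $K\leftarrow24\ell/\eps$, \ $Z\leftarrow\emptyset$
\STATE split $X$ into $m$ parts whose sizes differ by at most one, and declare them open
\LOOP
\FOR{each open part $P$, in parallel}
\STATE $B_P\leftarrow\Thr(P\setminus S,\ h(\cdot\mid S),\ b,\ \tau,\ \eps/3)$
\STATE \textbf{if} $B_P$ is a blocker \textbf{then} $Z\leftarrow Z\cup B_P$ and close $P$
\ENDFOR
\STATE \textbf{if} no part is open \textbf{then return} the blocker $S\cup Z$
\STATE for each set $A$ of open parts, define $h'(A)=h(\bigcup_{P\in A}B_P\mid S)/\beta$
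\STATE $A\leftarrow\Thr(\text{open parts},\ h',\ s/(4K\beta),\ \tau-2\eps/3,\ \eps/3)$
\STATE $Y\leftarrow\bigcup_{P\in A}B_P$
\STATE \textbf{if} $A$ is dense \textbf{then} $\Acc(Y)$ \textbf{else} $S\leftarrow S\cup Y$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:bundle}
Suppose that $\eps\ge\eps_*$ and that the recursive calls return valid solutions. Then \Bun\ returns a valid solution after at most $\Lambda^2$ batches. Each recursive call has at most $|X|^{4/5}$ elements, ratio at most $\Lambda^{3/2}$, and precision $\eps/3$.
\end{lemma}

\begin{proof}
Each open part has $|B_P|=\beta$, so $h'$ is at most $1$ on singletons. If $A$ is dense, then $Y$ satisfies~\eqref{eq:accept} and $|Y|\ge s/(4K)$. Hence there are at most $4K+1$ calls to \Acc.

In a blocking iteration, each open part $P$ has $h(B_P\mid S)\ge(\tau-\eps/3)\beta$ and $h(B_P\mid S\cup Y)\le(\tau-2\eps/3)\beta$. Therefore
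\[
h(P\mid S)-h(P\mid S\cup Y)=I(P;Y\mid S)\ge I(B_P;Y\mid S)\ge\eps\beta/3 .
\]
Initially $h(P)\le|P|\le2|X|/m=8\ell b$. A part that is open in one iteration was open in all earlier ones, so there are at most $8\ell b/(\eps\beta/3)\le K$ blocking iterations. Each adds at most $s/(2K)$ elements to $S$. The number of batches is at most $2(5K+2)\le\Lambda^2$.

If the procedure returns $S\cup Z$, then $|S\cup Z|\le|T|+s/2+2bm\le2s$. Each part was closed by a blocker for $h(\cdot\mid S')$ with $S'\subseteq S$. Thus $h(a\mid S\cup Z)\le\tau$ for all $a\in X$.

It remains to bound the parameters of the calls. Since $\ell\le\Lambda<s$, we have $s\ge|X|^{1/2}$. So each part has at most $2|X|^{3/4}$ elements, and $m\le2|X|^{1/2}$. Both are at most $|X|^{4/5}$, because $|X|>\Lambda>2^{20}$. A call on a part has ratio at most $8\ell$. Since $b\ge1$, the call on $h'$ has ratio at most $4K\beta m/s=K\beta/b\le48\ell/\eps$. Both ratios are at most $\Lambda^{3/2}$.
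\end{proof}

\subsection{Instances with large ratio}

For a part $P$, fix a balanced binary tree whose root is $P$, whose leaves are the singletons of $P$, and in which each internal node is the disjoint union of its two children. Let $\C_P$ be the set of nodes. Each element belongs to at most $L$ nodes. For a set $A$ and a node $C$, write $A_C=A\cap C$.

The next lemma is the key step. It bounds the effect of an arbitrary set $Y$ on the elements of $W$ in terms of its effect on a reference set $U$.

\begin{lemma}\label{lem:tree}
Let $W,U\subseteq P$, and let $d(C)=\sum_{a\in W_C}h(a\mid U_C)-h(W_C\mid U_C)$ for $C\in\C_P$. Then, for every $Y\subseteq X$,
\[
\sum_{a\in W}I(a;Y)\ \le\ h(Y)+2\sum_{C\in\C_P}I(U_C;Y)+\sum_{C\in\C_P}d(C).
\]
\end{lemma}

\begin{proof}
Let $x(C)=I(W_C;Y\mid U_C)$. For a leaf $C=\{a\}$ with $a\in W$, monotonicity and the chain rule give
\begin{equation}\label{eq:leaf}
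I(a;Y)\le I(U_C;Y)+x(C).
\end{equation}
Let $C$ be an internal node with children $C_1,C_2$. Since $U_{C_i}\subseteq U_C$, the same two properties give
\[
x(C_i)\le I(W_{C_i}\cup U_{C_i};Y)\le I(W_{C_i}\cup U_C;Y)=I(U_C;Y)+I(W_{C_i};Y\mid U_C).
\]
By subadditivity,
\[
\sum_{i=1}^2h(W_{C_i}\mid U_C)\le h(W_C\mid U_C)+d(C),\qquad
\sum_{i=1}^2h(W_{C_i}\mid U_C\cup Y)\ge h(W_C\mid U_C\cup Y).
\]
Subtracting the second inequality from the first gives $\sum_iI(W_{C_i};Y\mid U_C)\le x(C)+d(C)$. Hence
\begin{equation}\label{eq:node}
x(C_1)+x(C_2)-x(C)\le2I(U_C;Y)+d(C).
\end{equation}
Summed over the internal nodes, the left side of~\eqref{eq:node} telescopes to $\sum_{\text{leaves }C}x(C)-x(P)$. The lemma follows from~\eqref{eq:leaf} and $x(P)\le h(Y)$.
\end{proof}

Call an element $a$ \emph{alive} if $h(a\mid S)>\tau$. The procedure below keeps a reference set $U_P\subseteq P$ for each part. To make the last sum in Lemma~\ref{lem:tree} small, it searches for a nearly additive set of the function
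\[
H_P(A)=\sum_{C\in\C_P}h\big(A\cap C\mid S\cup(U_P\cap C)\big),
\]
which always refers to the current $S$ and $U_P$. This function is monotone and submodular, and it is at most $L$ on singletons.

\begin{algorithm}[H]
\caption{\Spa}
\begin{algorithmic}
\STATE $m\leftarrow\lceil\sqrt\ell\rceil$, \ $t\leftarrow\lceil8s/\eps\rceil$, \ $\delta\leftarrow\eps/16$, \ $K\leftarrow273L^2/\eps^2$
\STATE split $X$ into $m$ parts whose sizes differ by at most one
\STATE $U_P\leftarrow\emptyset$ and $\theta_P\leftarrow\delta\lceil L/\delta\rceil$ for each part $P$
\WHILE{some element is alive}
\FOR{each part $P$, in parallel}
\WHILE{$\theta_P>0$}
\STATE $A\leftarrow\Thr(\text{alive elements of }P,\ H_P/L,\ t,\ (\theta_P-\delta)/L,\ \delta/L)$
\STATE \textbf{if} $A$ is dense \textbf{then} $W_P\leftarrow A$ and leave this inner loop
\STATE $U_P\leftarrow U_P\cup A$, \ $\theta_P\leftarrow\theta_P-\delta$
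\ENDWHILE
\STATE \textbf{if} $\theta_P=0$ \textbf{then} $W_P\leftarrow$ the alive elements of $P$
\ENDFOR
\STATE $Y\leftarrow\Thr(\bigcup_PW_P,\ h(\cdot\mid S),\ s/(2K),\ \tau-\eps/2,\ \eps/2)$
\STATE \textbf{if} $Y$ is dense \textbf{then} $\Acc(Y)$ \textbf{else} $S\leftarrow S\cup Y$
\ENDWHILE
\STATE \textbf{return} the blocker $S$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sparsify}
Suppose that $\eps\ge\eps_*$ and that the recursive calls return valid solutions. Then \Spa\ returns a valid solution after at most $\Lambda^2$ batches. Each recursive call has at most $|X|$ elements, ratio at most $\ell^{2/3}$, and precision at least $\eps/(16L)$.
\end{lemma}

\begin{proof}
\emph{The summaries.} Every alive $a\in P$ satisfies $H_P(a)\le\theta_P$ at all times. This holds initially, and it is preserved when $S$ grows. When a blocker $A$ is added to $U_P$, the new value of $H_P(a)$ is the old value of $H_P(a\mid A)$, which is at most $\theta_P-\delta$.

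Over the whole procedure, $\theta_P$ decreases at most $\lceil L/\delta\rceil\le17L/\eps$ times. Hence
\[
|U_P|\le u:=34Lt/\eps .
\]
If $\theta_P=0$, every alive $a\in P$ lies in $U_P$, since otherwise the leaf $\{a\}$ would contribute $h(a\mid S)>0$ to $H_P(a)$. So $|W_P|\le u$ in this case. If $\theta_P>0$, then $|W_P|=t\le u$ and
\begin{equation}\label{eq:additive}
\sum_{a\in W_P}H_P(a)-H_P(W_P)\le\theta_Pt-(\theta_P-2\delta)t=\eps t/8 .
\end{equation}

\emph{The potential.} Let $\Phi_P=\sum_{C\in\C_P}h(U_P\cap C\mid S)$. It starts at $0$, is nonnegative, and does not increase when $S$ grows. Each element added to $U_P$ increases it by at most $L$, so its total increase is at most $Lu$.

Consider a blocking iteration with blocker $Y$, and a part $P$ with $\theta_P>0$ when $Y$ is found. Let $\Delta_P$ be the decrease of $\Phi_P$ caused by adding $Y$ to $S$. Apply Lemma~\ref{lem:tree} to the function $h(\cdot\mid S)$ and the sets $W_P$, $U_P$ and $Y$. Its terms are bounded as follows.
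\begin{itemize}
\item Each $a\in W_P$ has $h(a\mid S)>\tau$ and $h(a\mid S\cup Y)\le\tau-\eps/2$, so the left side is at least $\eps t/2$.
\item The first term on the right is $h(Y\mid S)\le|Y|\le s\le\eps t/8$.
\item The second term is $2\Delta_P$.
\item The third term is the left side of~\eqref{eq:additive}, so it is at most $\eps t/8$.
\end{itemize}
Thus $\Delta_P\ge\eps t/8$. Since $\theta_P$ never increases, some $\theta_P$ is positive in at most the first $Lu/(\eps t/8)=272L^2/\eps^2$ blocking iterations. A blocking iteration in which all $\theta_P$ are zero leaves no element alive. Hence there are at most $K$ blocking iterations.

\emph{The output.} Each blocking iteration adds at most $s/K$ elements to $S$. So if $S$ is returned, then $|S|\le|T|+s\le2s$ and no element is alive, as required. A dense $Y$ consists of alive elements, so it is disjoint from $S$. It satisfies~\eqref{eq:accept} and has at least $s/(2K)$ elements. There are therefore at most $3K+1$ iterations, each with at most $17L/\eps+2$ batches. The product is at most $\Lambda^2$.

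\emph{The calls.} A call on a part has ratio at most $2|X|/(mt)\le\sqrt\ell$. Using $m\le2\sqrt\ell$, $t\le9s/\eps$ and $\ell>\Lambda$, the call on $\bigcup_PW_P$ has ratio at most
\[
\frac{2Kmu}{s}\le\frac{2^{19}L^3}{\eps^4}\sqrt\ell\le\Lambda^{1/6}\sqrt\ell\le\ell^{2/3}.\qedhere
\]
\end{proof}

\subsection{Adaptivity}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Give the initial call depth $0$. Calls of depth at most $D$ have precision at least $\eps_*$. Until a deeper call is made, induction on the order of completion shows that all completed calls are valid, so Lemmas~\ref{lem:bundle} and~\ref{lem:sparsify} apply.

Consider a chain of nested calls of depth at most $D$, none of which is a base case. The number of elements never increases along the chain, and each \Bun\ raises it to a power at most $4/5$. So the chain contains at most $\log_{5/4}\log_2n$ calls to \Bun. Each \Spa\ raises the ratio to a power at most $2/3$. Hence at most $\log_{3/2}\log_2n$ calls to \Spa\ precede the first \Bun. After a \Bun\ the ratio is at most $\Lambda^{3/2}$, and one \Spa\ brings it to at most $\Lambda$. The length of the chain is therefore at most
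\[
2\log_{5/4}\log_2n+\log_{3/2}\log_2n\le D .
\]
So every call of depth $D$ is a base case, and the algorithm terminates with a valid solution.

The algorithm accesses its function only through queries $h(A\mid B)$ with $A\ne\emptyset$. Define the \emph{cost} of such a query to be $|A|$. The number of value queries is at most twice the total cost. A query $H_P(A\mid B)$ is answered by the simultaneous queries $h(A\cap C\mid S\cup((U_P\cup B)\cap C))$ over the nodes $C$ that meet $A$, at total cost at most $L|A|$. A query $h'(A\mid B)$ in \Bun\ is answered by one query of cost $\beta|A|$, and $h'$ has at most $m\le|X|/\beta$ elements.

Let $R_j$ bound the number of rounds of a call at depth $j$, and let $c_j$ bound its cost divided by its number of elements. Both are at most $\Lambda+1$ for a base case. Apart from its batches, a recursive procedure uses at most one round of cost $|X|$ per iteration, and one more at the end. So we may take
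\[
R_j=\Lambda^2(R_{j+1}+2),\qquad c_j=\Lambda^2(Lc_{j+1}+2).
\]
Thus $R_0$ and $c_0$ are $\Lambda^{O(D)}$. As $D=O(\log\log n)$ and $\log\Lambda=O((\log\log n)^2+\log(1/\eps_0))$, the theorem follows.
\end{proof}

\section{The Greedy Algorithm}\label{sec:greedy}

We now maximize a function $\phi$ over the common independent sets of $p$ matroids with rank functions $r_1,\dots,r_p$, where $p$ is a constant. The main theorem uses only $p=1$. An element is \emph{free} for $R$ if $R$ does not span it in any of the matroids. We first discard the elements that are not free for $\emptyset$, since no feasible set contains them. If no element of positive value remains, we return $G=R=\emptyset$.

The algorithm keeps a feasible set $G$ and a superset $R$ that also contains the blockers. It applies \Thr\ to the average of the scaled objective and the rank functions, so that a dense set is both valuable and nearly feasible.

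\begin{algorithm}[H]
\caption{\Gre, with accuracy $\eta\le1/4$}
\begin{algorithmic}
\STATE $a^*\leftarrow$ an element maximizing $\phi(a)$, \ $G\leftarrow\{a^*\}$, \ $R\leftarrow\{a^*\}$, \ $\tau\leftarrow\phi(a^*)$
\STATE $\Delta\leftarrow\lceil\eta^{-1}\ln(n/\eta)\rceil$
\WHILE{$\tau$ has been decreased fewer than $\Delta$ times}
\STATE define $h(A)=\frac1{p+1}\big(\phi(A\mid R)/\tau+\sum_jr_j(A\mid R)\big)$
\STATE $Y\leftarrow\Thr\big(\text{elements free for }R,\ h,\ \frac{\eta\phi(G)}{\Delta\tau},\ 1-\frac\eta{p+1},\ \frac\eta{p+1}\big)$
\IF{$Y$ is dense}
\STATE order $Y$, and let $Y'$ be the elements whose prefix marginal is $1$ for every $r_j(\cdot\mid R)$
\STATE $G\leftarrow G\cup Y'$, \ $R\leftarrow R\cup Y'$
\ELSE
\STATE $R\leftarrow R\cup Y$, \ $\tau\leftarrow(1-\eta)\tau$
\ENDIF
\ENDWHILE
\STATE \textbf{return} $G$ and $R$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:greedy}
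\Gre\ uses $\rho(n,\eta)$ rounds and $n\cdot\rho(n,\eta)$ queries. It returns a feasible set $G\subseteq R$ such that $\phi(R\mid G)\le2\eta\,\phi(G)$ and, for every feasible set $T$,
\[
\sum_{a\in T}\phi(a\mid R\setminus a)\le p(1+7\eta)\,\phi(G).
\]
\end{lemma}

\begin{proof}
Every free element satisfies $\phi(a\mid R)\le\tau$ at all times. This holds initially. If $Y$ is a blocker and $a$ is free for $R\cup Y$, then $h(a\mid Y)\le1-\eta/(p+1)$ gives $\phi(a\mid R\cup Y)\le(1-\eta)\tau$. In particular, $h$ is always at most $1$ on singletons.

Suppose that $Y$ is dense. The numbers $d_0=|Y|-\phi(Y\mid R)/\tau$ and $d_j=|Y|-r_j(Y\mid R)$ have sum at most $2\eta|Y|$, and $|Y\setminus Y'|\le d_1+\dots+d_p$. Hence
\begin{equation}\label{eq:gain}
\phi(Y'\mid G)\ge\phi(Y'\mid R)\ge\phi(Y\mid R)-\tau|Y\setminus Y'|\ge(1-2\eta)\tau|Y| .
\end{equation}
The set $Y'$ is independent in each matroid after contracting $R\supseteq G$, so $G\cup Y'$ is feasible. By~\eqref{eq:gain}, each dense outcome multiplies $\phi(G)$ by at least $1+\eta/(2\Delta)$. Since $\phi(G)\le n\phi(a^*)$, there are $O(\Delta\eta^{-1}\log n)$ calls in total. Theorem~\ref{thm:threshold} gives the bounds on rounds and queries.

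Give each element of $R$ a \emph{price}, equal to the value of $\tau$ when it was inserted. Prices are nonincreasing in the order of insertion. By~\eqref{eq:gain}, the total price of $G$ is at most $\phi(G)/(1-2\eta)\le(1+4\eta)\phi(G)$. Each of the $\Delta$ blockers has total price at most $2\eta\phi(G)/\Delta$. This price also bounds the marginal contribution of the blocker to $R$ at the time of insertion. By submodularity, $\phi(R\mid G)\le2\eta\phi(G)$. The total price of $R$ is at most $(1+6\eta)\phi(G)$.

List the elements of $T$ that stop being free, in the order in which they do so, and let $a$ be the $i$th one. Just before that insertion into $R$, the element $a$ was free, and so was not in $R$. Thus, for the final $R$, the marginal $\phi(a\mid R\setminus a)$ is at most the value of $\tau$ at that insertion. Just after the insertion we had $|R|\ge i/p$, because $R$ spans at most $|R|$ elements of $T$ in each matroid. So this value of $\tau$ is at most the price of the $\lceil i/p\rceil$th element of $R$. The listed elements therefore contribute at most $p(1+6\eta)\phi(G)$. The elements that remain free contribute at most $n(1-\eta)^\Delta\phi(a^*)\le\eta\phi(G)$.
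\end{proof}

\begin{theorem}\label{thm:intersection}
For constant $p$, there is a deterministic $\frac1{p+1}-\eps$ approximation for maximizing a monotone submodular function under the intersection of $p$ matroids, with $\rho(n,\eps)$ rounds and $n\cdot\rho(n,\eps)$ queries.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:greedy} with $\phi=f$ and $\eta=\eps/7$. Then
\[
\OPT\le f(R)+\sum_{a\in O\setminus R}f(a\mid R)\le(p+1)(1+\eps)f(G).\qedhere
\]
\end{proof}

\section{The Local Search Algorithm}\label{sec:local}

In this section we obtain the optimal ratio for a single matroid, using a small number of calls to \Gre.

\subsection{The algorithm}

We use the following construction from~\cite{BF24}. Let $q=\lceil1/\eps\rceil$, and make $q$ copies of each element, one in each \emph{color}. For $S\subseteq N\times[q]$ and $J\subseteq[q]$, let $\pi_J(S)=\{a:(a,j)\in S\text{ for some }j\in J\}$, and let $\pi=\pi_{[q]}$. Let $\M'$ be the matroid with rank function $r'(S)=r(\pi(S))$, in which the copies of an element are parallel. If $S$ is independent in $\M'$, then $\pi(S)$ is independent in $\M$. Define the monotone submodular function
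\[
g(S)=\sum_{\emptyset\ne J\subseteq[q]}\alpha_{|J|}\,f(\pi_J(S)),\qquad\alpha_i=\frac{(1+1/q)^{i-1}}{\binom{q-1}{i-1}}.
\]
Let $S_i$ be the set of elements of $S$ with color $i$, and let $\mu_i=g(S_i\mid S\setminus S_i)$.

One move replaces an entire class $S_i$ by the output of \Gre. Current elements are valued by their prefix marginals and new elements by slightly discounted marginals. The discount guarantees that a move which brings in much new value is a strict improvement.

\begin{algorithm}[H]
\caption{\Loc}
\begin{algorithmic}
\STATE $S\leftarrow\emptyset$, \ $\delta\leftarrow\eps/(12q^2)$, \ $\eta\leftarrow\delta^2/18$
\LOOP
\FOR{each color $i$, in parallel}
\STATE let $w$ be the prefix marginals of $S_i$ for $g(\cdot\mid S\setminus S_i)$, in any order
\STATE define $\phi_i(A)=w(A\cap S_i)+(1-\delta)\,g(A\mid S)$
\STATE $G_i,R_i\leftarrow\Gre$ for $\phi_i$ on $\M'/(S\setminus S_i)$, with accuracy $\eta$
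\ENDFOR
\STATE \textbf{if} some $i$ has $g((S\setminus S_i)\cup G_i)>(1+\delta^2)g(S)$ \textbf{then} $S\leftarrow(S\setminus S_i)\cup G_i$
\STATE \textbf{else return} $\pi(S)$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

The set $S$ is always independent in $\M'$, and each $\phi_i$ is monotone and submodular.

\subsection{Analysis}

We first show that, at termination, no replacement for a class is much more valuable than the class itself.

\begin{lemma}\label{lem:local}
At termination, $g(T\mid S)\le\mu_i+6\delta\,g(S)$ for every color $i$ and every set $T$ that is independent in $\M'/(S\setminus S_i)$.
\end{lemma}

\begin{proof}
Write $\phi,G,R$ for $\phi_i,G_i,R_i$, and note that $w(S_i)=\mu_i\le g(S)$. By~\eqref{eq:prefix} and submodularity,
\[
g(G\mid S\setminus S_i)\ge w(G\cap S_i)+g(G\mid S)=\phi(G)+\delta\,g(G\mid S).
\]
Since the move was rejected,
\begin{equation}\label{eq:reject}
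\phi(G)+\delta\,g(G\mid S)\le\mu_i+\delta^2g(S).
\end{equation}
In particular, $\phi(G)\le2g(S)$.

Each $a\in S_i$ has $\phi(a\mid R\setminus a)=w(a)$. So Lemma~\ref{lem:greedy}, applied to the feasible set $S_i$, gives $\mu_i\le(1+7\eta)\phi(G)\le\phi(G)+\delta^2g(S)$. With~\eqref{eq:reject}, this yields $g(G\mid S)\le2\delta\,g(S)$.

Lemma~\ref{lem:greedy} applied to $T$, followed by~\eqref{eq:reject}, gives
\[
(1-\delta)\,g(T\mid S\cup G)\le\phi(T\mid G)\le\phi(R\mid G)+\phi(T\mid R)\le(1+9\eta)\phi(G)\le\mu_i+2\delta^2g(S).
\]
Therefore
\[
g(T\mid S)\le g(G\mid S)+g(T\mid S\cup G)\le2\delta g(S)+(1+2\delta)\big(\mu_i+2\delta^2g(S)\big)\le\mu_i+6\delta g(S).\qedhere
\]
\end{proof}

The next lemma is a standard exchange property, which lets us combine these bounds over the colors.

\begin{lemma}\label{lem:exchange}
If $S$ and $T$ are independent in $\M'$, then $T\setminus S$ can be partitioned into sets $T_1,\dots,T_q$ such that each $T_i$ is independent in $\M'/(S\setminus S_i)$.
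\end{lemma}

\begin{proof}
By the matroid partition theorem~\cite{EF65}, such a partition exists if $\sum_ir'(A\mid S\setminus S_i)\ge|A|$ for every $A\subseteq T\setminus S$. Let $A_i=A\cup(S\setminus S_i)$. For $i\ge2$, the union of $A_i$ and $A_1\cap\dots\cap A_{i-1}$ is $A\cup S$, and the intersection of all the $A_i$ is $A$. Applying submodularity $q-1$ times gives
\[
\sum_ir'(A_i)\ge(q-1)\,r'(A\cup S)+r'(A)\ge(q-1)|S|+|A| .
\]
Now subtract $\sum_ir'(S\setminus S_i)=(q-1)|S|$.
\end{proof}

We include the calculation of~\cite{BF24} in the form that we need. Let $\kappa=(1+1/q)^q$. The definition of $\alpha$ gives
\begin{equation}\label{eq:alpha}
\sum_{J\ne\emptyset}|J|\,\alpha_{|J|}=q\sum_{i=1}^q(1+1/q)^{i-1}=q^2(\kappa-1).
\end{equation}

\begin{lemma}\label{lem:potential}
For every $S\subseteq N\times[q]$,
\[
\frac1q\sum_{j=1}^qg(O\times\{j\}\mid S)-\sum_{i=1}^q\mu_i\ \ge\ q(\kappa-1)\,\OPT-q\kappa\,f(\pi(S)).
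\]
\end{lemma}

\begin{proof}
Let $f_J=f(\pi_J(S))$ and $B=\frac1q\sum_{J\ne\emptyset}|J|\alpha_{|J|}f_J$. By monotonicity and~\eqref{eq:alpha},
\[
\frac1q\sum_jg(O\times\{j\}\mid S)=\frac1q\sum_{J\ne\emptyset}|J|\alpha_{|J|}\,f(O\mid\pi_J(S))\ge q(\kappa-1)\OPT-B .
\]
We also have $\sum_i\mu_i=\sum_{J\ne\emptyset}\alpha_{|J|}\sum_{i\in J}(f_J-f_{J\setminus i})$, with $f_\emptyset=0$. For $|J|=j$ with $0<j<q$, the coefficient of $f_J$ in this sum is $j\alpha_j-(q-j)\alpha_{j+1}=-j\alpha_j/q$. The coefficient of $f_{[q]}$ is $q\alpha_q$. Hence $\sum_i\mu_i=(q+1)\alpha_qf_{[q]}-B=q\kappa f(\pi(S))-B$. Subtracting proves the lemma.
\end{proof}

\begin{theorem}\label{thm:main}
For $1/n\le\eps<1$, \Loc\ is a deterministic $1-1/e-\eps$ approximation for maximizing a monotone submodular function under a matroid constraint. It uses $\rho(n,\eps)$ rounds and $2^{O(1/\eps)}\,n\cdot\rho(n,\eps)$ value and rank queries.
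\end{theorem}

\begin{proof}
Each set $O\times\{j\}$ is independent in $\M'$. By Lemmas~\ref{lem:exchange} and~\ref{lem:local} and subadditivity, the final $S$ satisfies
\[
g(O\times\{j\}\mid S)\le\sum_i\mu_i+6\delta q\,g(S)\qquad\text{for every }j.
\]
Each $\pi_J(S)$ is independent in $\M$, so~\eqref{eq:alpha} gives $g(S)\le q^2(\kappa-1)\OPT$. Lemma~\ref{lem:potential} now yields
\[
f(\pi(S))\ge\big(1-1/\kappa-6\delta q^2\big)\OPT\ge(1-1/e-\eps)\OPT,
\]
where we used $1/\kappa\le(1+1/q)/e\le1/e+\eps/2$.

To count the moves, let $v$ be the largest value of $f$ on a feasible singleton, so that $\OPT\le nv$. In the first iteration, $G_i$ contains a best feasible singleton for $g$, and $\alpha_1=1$. So $g(S)\ge v$ after the first move. Every later move multiplies $g(S)$ by more than $1+\delta^2$, and $g(S)\le2q^2nv$ throughout. Hence there are $O(\delta^{-2}\log(nq))$ iterations.

Each iteration runs \Gre\ $q$ times in parallel, on at most $nq$ elements and with accuracy $\eta=\Omega(\eps^6)$. One query to $g$ consists of fewer than $2^q$ simultaneous queries to $f$. The bounds follow from Lemma~\ref{lem:greedy}.
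\end{proof}

\section{Parallelization of Matroid Oracle Queries}\label{sec:oracles}

\subsection{Matroid rank oracles}

The bound of Theorem~\ref{thm:main} already counts the steps of rank queries. In~\cite{BRS19b,CQ19}, few steps of rank queries give $1-1/e-\eps$ for a fractional solution and $1/2-\eps$ for an independent set, because the rounding procedures are sequential. \Loc\ does no rounding. Its work between rounds consists of sorting and taking sums and unions over polynomially many items. For constant $\eps$, it therefore runs in depth $2^{O((\log\log n)^3)}$ with polynomial work on a deterministic PRAM with unit-cost arithmetic and access to the two oracles.

\subsection{Matroid independence oracles}

Karp, Upfal and Wigderson~\cite{KUW88} gave a deterministic algorithm that finds a base of a matroid on $n$ elements in $O(\sqrt n)$ steps of polynomially many independence queries. Applied to the restriction of $\M$ to a set, it answers a rank query without evaluating $f$. Doing this in parallel for all the rank queries of a round gives the following.

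\begin{theorem}\label{thm:independence}
For every constant $\eps>0$, there is a deterministic $1-1/e-\eps$ approximation with polynomially many queries, $2^{O((\log\log n)^3)}$ rounds of value queries, and $n^{1/2+o(1)}$ steps of independence queries.
\end{theorem}

The lower bound of~\cite{BS18} is $\Omega(\log n/\log\log n)$ rounds, and it holds for randomized algorithms as well. Our recursion has depth $O(\log\log n)$ and loses a growing power of $\log n$ at each level. Whether a deterministic algorithm with polynomially many queries can have polylogarithmic adaptivity remains open. By Sections~\ref{sec:greedy} and~\ref{sec:local}, it would suffice to solve the threshold problem in polylogarithmically many rounds for constant precision.

\end{document}
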